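\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\D}{\mathbb D}
\renewcommand{\P}{\mathbb P}
\newcommand{\1}{\mathbf 1}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fe}{\mathfrak e}
\newcommand{\hf}{h^{\mathrm f}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\mathrm d}
\newcommand{\tn}{\widetilde\nabla}

\title{The Brownian Castle and its crossovers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
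\maketitle

\begin{abstract}
Cannizzaro and Hairer proved that the $0$-Ballistic Deposition model converges to the Brownian Castle under the $1:1:2$ scaling. We find the scaling limit when the model is also updated, at a small rate $\eps$, by an arbitrary local Lipschitz rule, such as that of ordinary ballistic deposition. At scale $1/\delta$ the limit is still the Brownian Castle if $\eps\ll\delta$, and this is sharp. If $\eps\approx\delta$, the model converges, after a renormalisation which is in general logarithmically divergent, to a Feller process built on the marked Brownian Web. All these processes look like the Brownian Castle at small scales. For smoothing rules, linear or not, we show that their large-scale fluctuations are Edwards--Wilkinson, which gives the crossover conjectured by Cannizzaro and Hairer. For a soft maximum rule we recover the KPZ equation.
\end{abstract}

\tableofcontents

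\section{Introduction}

The large-scale fluctuations of a random interface in $1+1$ dimensions are usually expected to be of one of two kinds. They are either of Kardar--Parisi--Zhang (KPZ) type, as is conjectured for Ballistic Deposition (BD), or of Edwards--Wilkinson (EW) type. The latter are described by the solution $h_{\mathrm{EW}}$ of $\partial_th=\frac12\partial_x^2h+\xi$, where $\xi$ is space-time white noise.

Cannizzaro and Hairer \cite{CH} found a third kind. The infinite temperature version of BD, called $0$-BD, converges under the $1:1:2$ scaling to the \emph{Brownian Castle} (BC) \cite[Thm~1.4]{CH}, which is a discontinuous, scale invariant Feller process \cite[Thm~1.2]{CH}. To find its value at a point, one follows the backward Brownian Web down to time $0$ and adds to the initial datum the increment of a Brownian motion indexed by the Web.

Their proof relies on the fact that the characteristics of $0$-BD do not depend on the heights. This is lost as soon as a fraction of the updates, however small, is performed by a nonlinear rule. How large can this fraction be, and what replaces BC at the threshold? We answer both questions for general local Lipschitz rules. Among the limits we find processes which are BC at small scales and EW at large scales, whose existence was conjectured in \cite[Sec.~1.3]{CH}.

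\subsection{The perturbed $0$-Ballistic Deposition}

Fix an integer range $R\ge1$ and set $\cE=\{\pm\frac12,\dots,\pm(R-\frac12)\}$. For $h\colon\Z\to\R$ let
\[
\nabla h(x)=\big(h(x+e+\tfrac12)-h(x+e-\tfrac12)\big)_{e\in\cE}.
\]
A \emph{rule} is a family of maps $F_u\colon\R^\cE\to\R$, indexed by a label $u$ with law $\nu$. Each site $x$ is updated as follows, with a fresh label every time:
\[
h(x)\mapsto\begin{cases}
h(x-1)\text{ or }h(x+1)&\text{at rate $1/2$ each,}\\
h(x)+1&\text{at rate $1$,}\\
h(x)+F_u(\nabla h(x))&\text{at rate $\eps$.}
\end{cases}
\]
The case $\eps=0$ is $0$-BD. For a constant $C_\delta$, given explicitly in \eqref{e:counter} below, we set
\[
h^\delta(t,x)=\delta\big(h(t/\delta^2,\lfloor x/\delta\rfloor)-t/\delta^2\big)-C_\delta t .
\]
Both $\eps$ and $F$ may depend on $\delta$. We write $\theta_\delta=\eps/\delta$ and $\Phi^\delta_u(J)=\delta F_u(J/\delta)$.

\begin{assumption}\label{a:main}
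As $\delta\to0$, $\theta_\delta\to\theta\in[0,\infty)$. For some $L\in L^2(\nu)$, the map $\Phi_u^\delta$ is $L_u$-Lipschitz and $|\Phi^\delta_u(0)|\le L_u\delta$. If $\theta>0$, then $\Phi^\delta_u$ converges pointwise to some $\Phi_u$ for every $u$.
\end{assumption}

No monotonicity, symmetry or smallness of the rule is required. The limit only remembers what the rule does next to a single step of the interface. With $\1_e$ the unit vectors of $\R^\cE$, this is encoded by the pair $\Lambda=(\Lambda_+,\Lambda_-)$, where
\[
\Lambda_\pm=\theta\sum_{\pm e>0}\mathrm{Law}_\nu\big(J\mapsto\Phi_u(J\1_e)\big).
\]
These are finite measures on the Lipschitz functions $\phi\colon\R\to\R$ with $\phi(0)=0$, under which the Lipschitz constant is square integrable. Every such pair arises from a \emph{one-sided} rule, that is, one with $R=1$ in which each $\Phi_u$ depends on only one of its two arguments. Here are three examples, in each of which $\Lambda_\pm$ is a point mass of weight $\theta$ at a function $\phi_\pm$.
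\begin{itemize}
\item \emph{Ballistic deposition}, $h(x)\mapsto\max\{h(x-1),h(x)+1,h(x+1)\}$, has $\phi_\pm(J)=(\pm J)\vee0$.
\item \emph{Averaging}, $h(x)\mapsto\frac12(h(x-1)+h(x+1))$, has $\phi_\pm(J)=\pm J/2$.
\item The \emph{soft maximum}, $h(x)\mapsto\frac1{\beta\delta}\log\frac12(e^{\beta\delta h(x-1)}+e^{\beta\delta h(x+1)})$, has $\phi_\pm(J)=\phi_\beta(\pm J)$, where $\phi_\beta(J)=\beta^{-1}\log\frac12(1+e^{\beta J})$.
\end{itemize}

\subsection{The $\Lambda$-Castle: main results}

The limit $\fh_\Lambda$, which we call the \emph{$\Lambda$-Castle}, is constructed in Definition~\ref{d:castle}. Informally, one places Poisson marks $m$ at the points where a backward path of the Web touches a forward one. Each mark carries a function $\phi_m$, and
\[
\fh_\Lambda(z)=\fh_{\mathrm{bc}}(z)+\sum_{m\text{ on the backward path from }z}\phi_m(\text{jump of $\fh_\Lambda$ at }m)-\infty\cdot t
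\]
for $z=(t,x)$, where $\fh_{\mathrm{bc}}$ is BC. The marks are dense on every path and the sum does not converge absolutely. Let $\D$ be the space of c\`adl\`ag functions on $\R$ with the Skorokhod topology.

\begin{theorem}\label{t:conv}
Under Assumption~\ref{a:main}, suppose that the deterministic initial data $h^\delta(0,\cdot)$ converge in $\D$ to $\fh_0$. Then, for all $t_1,\dots,t_k\ge0$,
\[
(h^\delta(t_i,\cdot))_{i\le k}\Longrightarrow(\fh_\Lambda(t_i,\cdot))_{i\le k}\qquad\text{in }\D^k,
\]
where the law of $\fh_\Lambda$ depends only on $\Lambda$ and $\fh_0$. If $\eps=o(\delta)$, the limit is the Brownian Castle. Moreover, for uniformly bounded initial data, the rescaled $0$-BD process $\hf$ driven by the same clocks satisfies, for all $t$ and $K$,
\begin{equation}\label{e:quant}
\E\sup_{|x|\le K}|h^\delta(t,x)-\hf(t,x)|\le C(t,K)\sqrt{\eps/\delta}.
\end{equation}
\end{theorem}

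The next theorem extends the Markov and scaling properties of BC. Let $\Lambda^\lambda$ be $\lambda$ times the image of $\Lambda$ under $\phi\mapsto\lambda^{-1}\phi(\lambda\,\cdot)$. With $N$ a standard Gaussian and $a>0$, set
\[
c_\Lambda(a)=\int_a^1\int\E\,\phi(\sqrt{2r}N)\,(\Lambda_++\Lambda_-)(\dd\phi)\,\frac{\dd r}{\sqrt{4\pi r^3}} .
\]

\begin{theorem}\label{t:prop}
\begin{enumerate}
\item[(i)] The $\Lambda$-Castle is a time-homogeneous Markov process on $\D$, and its semigroup preserves bounded continuous functions.
\item[(ii)] The field $\lambda^{-1}\fh_\Lambda(\lambda^2t,\lambda x)+\lambda c_\Lambda(\lambda^2)t$ is a $\Lambda^\lambda$-Castle. As $\lambda\to0$, $\lambda^{-1}\fh_\Lambda(\lambda^2t,\lambda x)$ converges to the Brownian Castle in the sense of Theorem~\ref{t:conv}, provided that it converges in $\D$ at $t=0$.
\item[(iii)] For the ballistic deposition rule with $\theta>0$ one has $C_\delta\sim\frac{2\theta}\pi\log\frac1\delta$. If $\fh_0=0$, then $\E\,\fh_\Lambda(t,0)=\frac\theta\pi t\log t+O(t)$ as $t\to0$.
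\end{enumerate}
\end{theorem}

By (iii), the limit for the BD rule is not BC, even up to a drift. The condition $\eps=o(\delta)$ therefore cannot be relaxed to $\eps=O(\delta)$.

We turn to large scales. Write $q_\phi(J,J')=\frac{\phi(J)-\phi(J')}{J-J'}$, and let $\underline q$ and $\overline q$ be the infimum and the supremum over $J\ne J'$ of $2\int q_\phi(1-q_\phi)\,\Lambda_+(\dd\phi)$. We call $\Lambda$ \emph{smoothing} if $\Lambda_-$ is the image of $\Lambda_+$ under $\phi\mapsto-\phi$, if $0\le q_\phi\le1$ for $\Lambda_+$-almost every $\phi$, and if $\underline q>0$. Averaging is smoothing, and so is for instance $\phi_\pm(J)=\pm(\frac12J+\frac14\sin J)$.

\begin{theorem}\label{t:large}
Let $\fh_0=0$.
\begin{enumerate}
\item[(i)] If $\Lambda$ is smoothing, there is $\sigma>0$ with $1/\overline q\le\sigma^2\le1/\underline q$ such that
\[
\lambda^{-1/2}\fh_\Lambda(\lambda^2t,\lambda x)\Longrightarrow\sigma\,h_{\mathrm{EW}}(t,x)\qquad\text{as }\lambda\to\infty,
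\]
jointly at finitely many times, when integrated in $x$ against functions in $C_c^\infty(\R)$. Here $h_{\mathrm{EW}}$ starts from $0$.
\item[(ii)] For the soft maximum with $\theta=2$, there are constants $v_\beta$ such that
\[
\beta\,\fh_\Lambda(\beta^{-4}t,\beta^{-2}x)-v_\beta t\Longrightarrow\log Z(t,x)\qquad\text{as }\beta\to0,
\]
in the sense of finite-dimensional distributions. Here $\partial_tZ=\frac12\partial_x^2Z+Z\xi$ and $Z(0,\cdot)=1$, so that $\log Z$ is the Hopf--Cole solution of the KPZ equation.
\end{enumerate}
\end{theorem}

\subsection{Earlier work and further remarks}

Theorem~\ref{t:conv} is a weak universality statement for BC, similar in spirit to that of \cite{HQ} for the KPZ equation. Theorems~\ref{t:prop}(ii) and~\ref{t:large}(i) together give the crossover predicted in \cite{CH}. Crossovers from BC to EW have been announced in lectures, see \cite{H22}; to our recollection this was joint work of the authors of \cite{CH} with R.~Sun. We know of no written account and claim no priority for the idea.

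The marking of the Web is due to Newman, Ravishankar and Schertzer \cite{NRS}, who used it to construct the Brownian Net of \cite{SS}. In \cite{NRS2} they treat perturbations of voter models with finitely many colours. For linear smoothing rules, the marks define a Howitt--Warren flow \cite{HW,SSS}. In our setting the values are real and the rule is nonlinear. The infinitely many marks with short-lived effects then add up, and have to be renormalised.

To do so we subtract the free solution, as Da Prato and Debussche \cite{DD} do for singular SPDEs. The main observation is that the remainder has bounded variation, although the free solution does not, and that the dynamics is stable in the expected total variation norm. The $L^2$ comparison in Section~\ref{s:EW} follows an idea of Funaki and Spohn \cite{FS}. Theorem~\ref{t:large}(ii) is an intermediate disorder limit in the sense of \cite{AKQ}; see \cite{DDP} for a related limit of sticky flows.

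There are two limitations. First, we prove convergence at finitely many times, whereas for $\eps=0$ the coupling of \cite[Thm~1.4]{CH} works outside a countable set of times. Second, we do not prove that the ballistic $\Lambda$-Castle converges to the KPZ fixed point at large scales, although we expect that it does.

\subsection{Outline of the paper}

Section~\ref{s:graph} introduces the graphical representation and its continuum limit. Section~\ref{s:ren} contains the bounds that are uniform in $\delta$. In Section~\ref{s:castle} we construct the $\Lambda$-Castle and prove Theorems~\ref{t:conv} and~\ref{t:prop}. Theorem~\ref{t:large} is proved in Section~\ref{s:large}. The appendix deals with intersection local times.

\subsection*{Notations}

We write $a\lesssim b$ if $a\le Cb$ for a constant $C$ independent of $\delta$. In Sections~\ref{s:graph}--\ref{s:castle}, times are at most a fixed $T$, and $C$ may depend on $T$, $R$, $\|L\|_{L^2}$, $\sup\theta_\delta$, the size of the spatial window and a uniform bound on the initial data. We usually drop the superscript from $h^\delta$.

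\section{The graphical representation and the marked Brownian Web}\label{s:graph}

\subsection{Paths and ages}

We work in rescaled variables. Sites are the points of $\delta\Z$. An edge is identified with its midpoint $b$, and we set $b^\pm=b\pm\delta/2$ and $\nabla f(b)=f(b^+)-f(b^-)$. The \emph{edges of a site} $y$ are the $y+\delta e$ with $e\in\cE$.

The updates are given by independent Poisson processes on $\R\times\delta\Z$. There are left and right \emph{arrows} at rate $1/(2\delta^2)$ each, \emph{dots} at rate $\delta^{-2}$, and \emph{marks} $m=(s,y,u)$ at rate $\theta_\delta/\delta$, with independent labels $u$. They generate a filtration $(\cF_s)$. We write $\Phi_m=\Phi^\delta_u$, and $\nabla h(m)$ for the vector of gradients of $h(s-,\cdot)$ on the edges of $y$.

For $z=(t,x)$, let $\pi_z$ be the backward path that follows the arrows from $z$. Let $B_z(r)$ be $\delta$ times the number of dots on $\pi_z$ during $(r,t]$, minus $(t-r)/\delta$. Given the arrows, it is centred with variance $t-r$. For $0\le r\le t$,
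\begin{equation}\label{e:mild}
h(z)=h(r,\pi_z(r))+B_z(r)+\sum_{m\in\pi_z(r,t]}\Phi_m(\nabla h(m))-C_\delta(t-r).
\end{equation}
The free solution is $\hf(z)=h(0,\pi_z(0))+B_z(0)$.

Each value $h(z)$ depends on finitely many updates, so $h$ is well defined. In fact, the sites which influence $h$ on $\{t\}\times[-K,K]$ stay to the left of the following backward process. It starts at $(t,K)$, follows the arrows, and jumps right by $R\delta$ whenever a mark falls within distance $R\delta$ of it. This process has bounded drift and bounded diffusivity, and the same holds on the left. So, with probability close to one uniformly in $\delta$, only the initial datum on a fixed compact set matters. By truncation, \emph{we may and will assume that the initial data are uniformly bounded}. For fixed $\delta$, domination of $|h|$ by a linear system then gives $\sup_{t\le T,x}\E|h(t,x)|<\infty$.

The path $\pi_z$ above time $s$ is independent of $\cF_s$. We use this through the following consequence of the Mecke formula. Let $H(s)\ge0$ be a function of the arrows in $(s,t]$. Let $G_m\ge0$ be a function of the label of $m$ and of $\cF_{s_m-}$. Then
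\begin{equation}\label{e:mecke}
\E\sum_{m\in\pi_z(r,t]}H(s_m)G_m\le\frac{\theta_\delta}\delta\int_r^t\E H(s)\,\sup_y\E G_{(s,y,u)}\,\dd s .
\end{equation}
Here and below, the expectation of a quantity attached to a mark at a given location includes the average over its label.

The \emph{forward path} $\hat\pi_w$ from $w=(r,b)$ is located at time $s$ at the unique edge $c$ with $\pi_{(s,c^-)}(r)<b<\pi_{(s,c^+)}(r)$. Forward paths are coalescing simple random walks. The \emph{age} $A(s,b)$ of an edge is the time that the backward paths from $(s,b^\pm)$ take to coalesce. The age $A_m$ of a mark is the largest age of its edges.

\begin{lemma}\label{l:age}
\begin{enumerate}
\item[(a)] The density of $A(s,b)$ at $r$ is $\lesssim\delta r^{-3/2}$. Divided by $\delta$, it converges to $(4\pi r^3)^{-1/2}$, locally uniformly on $(0,\infty)$. In particular $\P(A(s,b)>r)\lesssim\delta/\sqrt r$.
\item[(b)] Backward paths started at the same time from sites $x_1<x_2<x_3$ remain distinct for a time $r$ with probability at most $(x_2-x_1)(x_3-x_2)/r$. In particular, two edges of a given site are both older than $r$ with probability $\lesssim\delta^2/r$.
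\end{enumerate}
\end{lemma}

\begin{proof}
The gap between two paths is a simple random walk of diffusivity $2$ until it vanishes. By the hitting time theorem, the density in (a) is $1/r$ times the probability that such a walk is displaced by $\delta$ in time $r$. The local central limit theorem gives (a). In (b), the product of the two gaps plus the elapsed time is a martingale until the first coalescence. The mean time of this coalescence is therefore at most $(x_2-x_1)(x_3-x_2)$.
\end{proof}

\subsection{The marked Brownian Web}

We use the following known fact, see \cite[Sec.~4]{CH2} and \cite[Sec.~5]{CH}. For finitely many starting points, rounded to the lattice, the backward paths, the forward paths and their coalescence times converge jointly in law to those of the double Brownian Web. Given the arrows, the dots on different branches are independent. Also, $\pi_z(0)$ has an atomless limit for $t>0$. Hence the values $\hf(z)$ converge, jointly with the paths, to the values $\fh_{\mathrm{bc}}(z)$ of BC built on the same Web \cite[Def.~1.1]{CH}. We keep the notation $\pi_z,\hat\pi_w$ for the limiting paths.

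Fix a continuous probability density $f$ on $\R$ supported in $[0,1]$, and let $f_\kappa=\kappa^{-1}f(\cdot/\kappa)$. The next lemma is proved in the appendix. Its continuum part is well known \cite{NRS,SSS}.

\begin{lemma}\label{l:loc}
Let $z=(t,x)$ and $w=(r,x')$ with $r<t$. In the continuum, the limit
\[
\ell^\pm_{z,w}(s)=\lim_{\kappa\to0}\int_r^sf_\kappa\big(\pm(\hat\pi_w-\pi_z)(s')\big)\,\dd s'
\]
exists in probability, uniformly in $s\in[r,t]$. For $e\in\cE$ with $\pm e>0$, the discrete process $\delta^{-1}\int_r^s\1\{\hat\pi_w-\pi_z=\delta e\}\,\dd s'$ converges in law to $\ell^\pm_{z,w}$, uniformly in $s$. This holds jointly for finitely many $(z,w,e)$, and jointly with the paths and the values of $\hf$.
\end{lemma}

We view $\dd\ell^\pm_{z,w}$ as an atomless measure on the set of points of $\R^2$ at which the two paths touch. The measures of two pairs agree wherever their paths have coalesced. For countably many starting points they therefore glue to $\sigma$-finite measures $\ell^\pm$.

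Given the Web and $\fh_{\mathrm{bc}}$, the \emph{continuum marks} form a Poisson process. For each $e$ with $\pm e>0$, the marks with offset $e$ have intensity $\theta\,\ell^\pm\otimes\nu$ and carry the function $\phi_m(J)=\Phi_u(J\1_e)$. The pairs $(m,\phi_m)$ thus have intensity $\ell^+\otimes\Lambda_++\ell^-\otimes\Lambda_-$.

Fix finite sets $\mathcal Z,\mathcal W$ of starting points and a finite partition of the time axis into intervals. Consider the discrete marks that lie on some $\pi_z$, $z\in\mathcal Z$, and have an edge on some $\hat\pi_w$, $w\in\mathcal W$. The \emph{record} of such a mark consists of the offset $e$ of this edge, the label, the time interval, and the sets of all $z$ and of all $w$ involved. Records of continuum marks are defined in the same way.

\begin{proposition}\label{p:marks}
With probability tending to one, each of these discrete marks has only one such edge. There is a coupling under which the paths and the values $\hf(z)$ converge in probability, and the discrete and continuum lists of records coincide with probability tending to one.
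\end{proposition}

\begin{proof}
By \eqref{e:mecke} and Lemma~\ref{l:age}, the expected number of marks with two such edges is $\lesssim\int_0^{T}(r^{-1/2}\wedge\delta r^{-1})\,\dd r$, which tends to $0$.

Given the arrows and dots, the numbers of the other marks with the various records, labels aside, are independent Poisson variables. The labels are independent with law $\nu$. So it suffices to show that the Poisson means converge jointly with the other data.

By inclusion--exclusion we may consider the marks involving at least given non-empty sets $\mathcal Z'$ and $\mathcal W'$. The times at which the paths from $\mathcal Z'$ all coincide, and those from $\mathcal W'$ all coincide, form an interval. Its endpoints are coalescence or starting times, and so they converge. The mean in question is $\theta_\delta$ times an increment of one of the processes of Lemma~\ref{l:loc} over such an interval. It converges because the limit process is continuous.
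\end{proof}

\section{Renormalisation}\label{s:ren}

Let $\bar J_m\in\R^\cE$ be the gradient of the stationary $0$-BD at $m=(s,y,u)$. Its component on the edge $b$ is $B_{(s,b^+)}(r)-B_{(s,b^-)}(r)$, where $r=s-A(s,b)$. Given the arrows, this component is symmetric with variance $2A(s,b)$. If $A_m\le s$, then $\bar J_m=\nabla\hf(m)$. Define
\begin{equation}\label{e:counter}
\xi^a_m=\Phi_m(\bar J_m)\1\{A_m\le a\},\qquad c_\delta(a)=\frac{\theta_\delta}\delta\,\E\,\xi^a_m,\qquad C_\delta=c_\delta(1).
\end{equation}

\begin{lemma}\label{l:counter}
For every $a>0$, $c_\delta(1)-c_\delta(a)\to c_\Lambda(a)$.
\end{lemma}

\begin{proof}
Let $a<1$, the other case being the same, and let $\rho<a$. By Lemma~\ref{l:age}(b), outside an event of probability $O(\delta^2/\rho)$, a mark with age in $(a,1]$ has exactly one edge older than $\rho$. Given the arrows, the other components of $\bar J_m$ have $L^1$ norm at most $\sqrt{2\rho}$. Let $\delta\to0$, using Lemma~\ref{l:age}(a) and the central limit theorem for the remaining component. Then let $\rho\to0$.
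\end{proof}

For $z=(t,x)$ and $I\subset[0,t]$, consider the compensated sum
\[
\Xi^a_z(I)=\sum_{m\in\pi_z,\ s_m\in I}\xi^a_m-c_\delta(a)|I|,
\]
which we view as a signed measure in time.

\begin{lemma}\label{l:stoch}
Let $\delta^2\le a\le1$, let $I$ be an interval, and let $H(s)\in[0,1]$ be a function of the arrows in $(s,t]$. Then $\int_IH\,\dd\Xi^a_z$ is centred and bounded in $L^2$, and
\[
\E\Big|\int_IH\,\dd\Xi_z^a\Big|\lesssim\sqrt{\theta_\delta}\,|I|^{5/8}a^{1/8}.
\]
\end{lemma}

\begin{proof}
Split the marks into classes of ages $(\alpha/2,\alpha]$, with $\alpha=a,a/2,\dots$, the last class being $[0,\alpha]$ with $\alpha\in[\delta^2,2\delta^2)$. Let $X_\alpha$ be the compensated contribution of one class, which is centred. A mark belongs to this class with probability $\lesssim\delta/\sqrt\alpha$. If it does, $\Phi_m(\bar J_m)$ has second moment $\lesssim\alpha$ given the arrows. Hence $\E|X_\alpha|\lesssim\theta_\delta|I|$ by \eqref{e:mecke}.

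We now bound the variance by conditioning on the arrows and dots. The marks are Poisson, so the mean conditional variance is $\lesssim\theta_\delta|I|\sqrt\alpha$. The conditional mean is
\[
\frac{\theta_\delta}\delta\int_IH(s)\big(\zeta(s)-\E\zeta(s)\big)\,\dd s,
\]
where $\zeta(s)$ is the contribution of a mark at $(s,\pi_z(s))$, averaged over its label.

Let $s'<s$. If $s-s'>\alpha$, then $H(s)$, $H(s')$ and $\zeta(s)$ depend only on the arrows and dots after $s'$. Since $\zeta(s')$ is independent of these, the two integrands are uncorrelated.

Suppose that $s-s'\le\alpha$ and that the class is not the last one. Then $\zeta(s)\ne0$ forces the age at $(s,\pi_z(s))$ to exceed $(s-s')/2$. This event is independent of the age at $(s',\pi_z(s'))$. Therefore
\[
\E|\zeta(s)\zeta(s')|\lesssim\alpha\cdot\frac{\delta}{\sqrt{s-s'}}\cdot\frac\delta{\sqrt\alpha}.
\]
The same bound is trivial for the last class, and it also dominates $(\E|\zeta|)^2\lesssim\delta^2$. The conditional mean thus has variance $\lesssim\theta_\delta^2|I|\alpha$.

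Altogether $\E X_\alpha^2\lesssim\theta_\delta|I|\sqrt\alpha$. A weighted geometric mean of our two bounds gives $\E|X_\alpha|\lesssim(\theta_\delta|I|)^{5/8}\alpha^{3/16}$. Now sum over $\alpha$.
\end{proof}

The next lemma is used both for the a priori bound and for stability. Let $G_m$ be a real-valued function of the label and of $\cF_{s_m-}$, with $\sup_y\E|G_{(s,y,u)}|\le\delta g(s)$. Set
\begin{equation}\label{e:add}
X(z)=\Xi^a_z((0,t])+\sum_{m\in\pi_z(0,t]}G_m .
\end{equation}
For $0<\rho\le t$, let $\nabla_\rho X(t,b)$ be the contribution of the time interval $(t-\rho,t]$ to $\nabla X(t,b)$. In particular $\nabla_tX=\nabla X$.

\begin{lemma}\label{l:grad}
One has $\E|X(z)|\lesssim\sqrt{\theta_\delta}\,a^{1/8}+\theta_\delta\int_0^tg$ and
\[
\delta^{-1}\E|\nabla_\rho X(t,b)|\lesssim\sqrt{\theta_\delta}\,(a\rho)^{1/8}+\theta_\delta\int_{t-\rho}^t\frac{g(s)}{\sqrt{t-s}}\,\dd s .
\]
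\end{lemma}

\begin{proof}
The first bound follows from Lemma~\ref{l:stoch} and \eqref{e:mecke}. For the second, the contributions of the paths from $(t,b^\pm)$ cancel after they coalesce. We may therefore insert the weight $H(s)=\1\{A(t,b)>t-s\}$ along each path and bound the two separately. Since $\E H(s)\lesssim\delta/\sqrt{t-s}$, \eqref{e:mecke} gives the term involving $g$.

For $\Xi^a$, consider the times with $t-s\in(r,2r]$, where $r=2^{-n}\rho$ and $n\ge1$. There $H$ vanishes unless $A(t,b)>r$. Condition on the arrows in $(t-r,t]$ and apply Lemma~\ref{l:stoch} from time $t-r$. This gives a bound of order $\delta r^{-1/2}\sqrt{\theta_\delta}\,r^{5/8}a^{1/8}$, which we sum over $n$.
\end{proof}

Let $V=h-\hf$. By \eqref{e:mild}, $V$ is of the form \eqref{e:add} with $a=1$ and $G_m=\Phi_m(\nabla h(m))-\xi_m^1$.

\begin{proposition}\label{p:apriori}
For $0<\rho\le t\le T$,
\[
\E|V(t,x)|\lesssim\sqrt{\theta_\delta},\qquad\E|\nabla_\rho V(t,b)|\lesssim\delta\sqrt{\theta_\delta}\,(\rho/t)^{1/8}.
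\]
For $0<a\le1$ and a mark at time $s$,
\begin{equation}\label{e:crude}
\E|\Phi_m(\nabla h(m))-\xi^a_m|\lesssim\delta(s\wedge a)^{-1/2}.
\end{equation}
Finally, for sites with $|x-x'|\le t$,
\begin{equation}\label{e:space}
\E|h(t,x)-h(t,x')|\lesssim|x-x'|^{1/2}.
\end{equation}
\end{proposition}

\begin{proof}
Let $v(s)=\delta^{-1}\sup_b\E|\nabla V(s,b)|$, which is bounded for fixed $\delta$. If $A_m\le s\wedge a$, then $\nabla\hf(m)=\bar J_m$, and the difference in \eqref{e:crude} is at most $L_u|\nabla V(m)|$. Otherwise it is at most
\[
L_u\big(2\delta+|\nabla V(m)|+|\nabla\hf(m)|+|\bar J_m|\1\{A_m\le a\}\big).
\]
The last two terms have bounded mean given the arrows. So the left side of \eqref{e:crude} is $\lesssim\delta v(s)+\delta(s\wedge a)^{-1/2}$. Taking $a=1$ in Lemma~\ref{l:grad}, we obtain
\[
v(t)\lesssim\sqrt{\theta_\delta}+\theta_\delta\int_0^t\frac{s^{-1/2}+v(s)}{\sqrt{t-s}}\,\dd s .
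\]
Gronwall's lemma gives $v\lesssim\sqrt{\theta_\delta}$, and hence \eqref{e:crude}. The bounds on $V$ now follow from Lemma~\ref{l:grad} with $g(s)\lesssim s^{-1/2}$.

The contribution of $V$ to \eqref{e:space} is $\lesssim|x-x'|$. The paths from $(t,x)$ and $(t,x')$ stay apart for a time $r$ with probability $\lesssim|x-x'|/\sqrt r$. So the initial datum contributes $\lesssim|x-x'|/\sqrt t$, and the dots contribute a term of variance $\lesssim|x-x'|$.
\end{proof}

Summing the bound on $\nabla V$ over the edges of $[-K,K]$ proves \eqref{e:quant}.

\section{The $\Lambda$-Castle}\label{s:castle}

\subsection{Construction}

We approximate $h$ by a recursion that involves only finitely many paths. It keeps the old marks and reads off their gradients on a grid, at a slightly earlier time.

Let $a=2^{-n}$ with $n\ge2$, and set $\tau=a^2$ and $\eta=a^4$. Assume that $\delta\le\eta$. Let $x_i=\delta\lfloor i\eta/\delta\rfloor$, and let $[p]$ be the largest $x_i\le p$. To a time $s>2a$ we associate $r=r(s)=\tau(\lfloor s/\tau\rfloor-1)$, so that $s-r\in[\tau,2\tau)$. Write $\hat\pi_{r,i}$ for the forward path from the edge $x_i-\delta/2$ at time $r$. If the backward paths from $(s,b^-)$ and $(s,b^+)$ are at $p$ and $q$ at time $r$, we set
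\begin{equation}\label{e:tn}
\tn f(s,b)=f(r,[q])-f(r,[p])=\sum_{i\,:\,\hat\pi_{r,i}(s)=b}\big(f(r,x_i)-f(r,x_{i-1})\big).
\end{equation}
For a mark at time $s$, let $\chi_m=1$ if $s>2a$ and one of its edges lies on some $\hat\pi_{r-a,i}$. Let $\chi_m=0$ otherwise. Note that $\chi_m=1$ implies $A_m>a$. Define recursively
\begin{equation}\label{e:scheme}
h^a(z)=\hf(z)+\sum_{m\in\pi_z(0,t]}\chi_m\Phi_m(\tn h^a(m))-\big(c_\delta(1)-c_\delta(a)\big)t .
\end{equation}

\begin{proposition}\label{p:stab}
Uniformly over $\delta\le a^4$, $t\le T$ and $x$, one has $\E|h(t,x)-h^a(t,x)|\lesssim a^{1/8}$.
\end{proposition}

\begin{proof}
The difference $D=h-h^a$ is of the form \eqref{e:add}, with
\begin{align*}
G_m&=E_m+\chi_m\big(\Phi_m(\tn h(m))-\Phi_m(\tn h^a(m))\big),\\
E_m&=\Phi_m(\nabla h(m))-\xi^a_m-\chi_m\Phi_m(\tn h(m)).
\end{align*}

\noindent\textbf{Step 1.} We show that $\E|E_m|\lesssim\delta a^{1/8}s^{-5/8}$. For $s\le2a$ this follows from \eqref{e:crude}, so let $s>2a$.

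Consider first the event $\chi_m=0$. As in the proof of Proposition~\ref{p:apriori},
\[
\E\big[|E_m|;\chi_m=0\big]\lesssim\sum_b\E\big[|\nabla V(s,b)|;\chi_m=0\big]+\P(A_m>a,\ \chi_m=0),
\]
where the sum is over the edges of $m$. Let $\rho=s-r+a\in[a,a+2\tau]$, and let $p',q'$ be the positions at time $s-\rho$ of the paths from $(s,b^\mp)$. On our event $[p']=[q']$, so that $q'-p'\le2\eta$. The pair $(p',q')$ is independent of $\cF_{s-\rho}$. Proposition~\ref{p:apriori} therefore bounds the term for $b$ by
\[
\E|\nabla_\rho V(s,b)|+C\eta\,\P(p'\ne q')\lesssim\delta(a/s)^{1/8}+\delta\eta/\sqrt a .
\]
The probability is at most
\[
\sum_b\Big(\P\big(a<A(s,b)\le a+2\tau\big)+\P(0<q'-p'\le2\eta)\Big)\lesssim\frac{\delta\tau}{a^{3/2}}+\frac\delta{\sqrt a}\cdot\frac\eta{\sqrt a}.
\]
For the last term we used the Markov property of the gap halfway through.

On the event $\chi_m=1$ we have $\xi^a_m=0$, so $|E_m|\le L_u|\nabla h(m)-\tn h(m)|$. By \eqref{e:mild}, the component of this difference on $b$ is the sum of three terms. The first comes from the dots in $(r,s]$. It contributes $\lesssim\sqrt\tau\,\P(A_m>a)\lesssim\delta\sqrt{\tau/a}$. The second is $\nabla_{s-r}V(s,b)$, which contributes $\lesssim\delta(\tau/s)^{1/8}$. The third is
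\[
\1\{p\ne q\}\big(h(r,q)-h(r,[q])-h(r,p)+h(r,[p])\big).
\]
By independence and \eqref{e:space}, it contributes $\lesssim\delta\sqrt{\eta/\tau}$. All the bounds obtained are $\lesssim\delta(a/s)^{1/8}$, which proves the claim.

\medskip\noindent\textbf{Step 2.} Let $v(t)=\delta^{-1}\sup_b\E|\nabla D(t,b)|$. We have $[q]-[p]\le q-p+2\eta\1\{p\ne q\}$. The gap is a martingale, so $\E(q-p)=\delta$, and $\P(p\ne q)\lesssim\delta/\sqrt\tau$. Since $(p,q)$ is independent of $\cF_r$, it follows that $\E|\tn D(s,b)|\lesssim\delta v(r(s))$. Lemma~\ref{l:grad} thus applies with
\[
g(s)\lesssim a^{1/8}s^{-5/8}+\1\{s>2a\}\,v(r(s)),
\]
and yields
\[
v(t)\lesssim(a/t)^{1/8}+\int_{2a\wedge t}^t\frac{v(r(s))}{\sqrt{t-s}}\,\dd s .
\]
Let $U=\sup_{t\le T}t^{1/8}e^{-Kt}v(t)$, which is finite for fixed $\delta$. Since $s/2\le r(s)\le s$, we get $U\lesssim a^{1/8}+K^{-1/2}U$. Taking $K$ large gives $v(t)\lesssim(a/t)^{1/8}$. The first bound of Lemma~\ref{l:grad} concludes the proof.
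\end{proof}

The recursion \eqref{e:scheme} also makes sense in the continuum, with $x_i=i\eta$. We let $\chi_m=1$ if $s_m>2a$ and $m$ lies on some $\hat\pi_{r-a,i}$. We define $\tn f(m)\in\R$ by the sum in \eqref{e:tn}, taken over those $i$ for which $m$ lies on $\hat\pi_{r,i}$. Then
\[
\fh^a(z)=\fh_{\mathrm{bc}}(z)+\sum_{m\in\pi_z(0,t]}\chi_m\phi_m(\tn\fh^a(m))-c_\Lambda(a)t .
\]

\begin{lemma}\label{l:scheme}
The field $\fh^a$ is well defined. For finitely many $a$ and finitely many $z$ with $t>0$, the values $h^a(z)$ converge jointly in law to the values $\fh^a(z)$ as $\delta\to0$.
\end{lemma}

\begin{proof}
To compute $h^a(z)$ one needs the forward paths from grid points that come within $R\delta$ of $\pi_z$, and the values of $h^a$ at the neighbouring grid points. These points are earlier than $z$ by at least $\tau$. Paths are ordered and their laws are tight. So, with probability close to one uniformly in $\delta$, these grid points lie in a fixed finite set. The recursion has depth at most $T/\tau$, so the same holds for all the points that it ever calls upon. This argument also applies in the continuum. There every pair of paths has finite local time, so all the sums are finite.

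Apply Proposition~\ref{p:marks} to this finite set, with time partitioned by $\tau\Z$ for the smallest $a$. On the event that the records coincide, the two recursions involve the same marks. For each of them with $\chi_m=1$, the vector $\tn h^a(m)$ equals $J\1_e$, where $J$ is the same sum of grid increments as in the continuum. The maps $\Phi_u^\delta$ converge locally uniformly, and the constants converge by Lemma~\ref{l:counter}. The claim follows by induction over the grid times.
\end{proof}

By Proposition~\ref{p:stab}, Lemma~\ref{l:scheme} and Fatou's lemma, $\E|\fh^a(z)-\fh^{a'}(z)|\lesssim(a\vee a')^{1/8}$. This justifies the following definition.

\begin{definition}\label{d:castle}
For bounded $\fh_0\in\D$, the \emph{$\Lambda$-Castle} is $\fh_\Lambda(z)=\lim_{a\to0}\fh^a(z)$, the limit being in $L^1$. For general $\fh_0\in\D$, its law is the limit of those started from $(-K)\vee\fh_0\wedge K$ as $K\to\infty$.
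\end{definition}

The second limit exists by Theorem~\ref{t:conv} for bounded data and the localisation argument of Section~\ref{s:graph}. The definition involves the rule only through $\Lambda$, and $\fh_\Lambda=\fh_{\mathrm{bc}}$ if $\Lambda=0$.

\subsection{Convergence to the $\Lambda$-Castle}

\begin{proof}[Proof of Theorem~\ref{t:conv}]
Proposition~\ref{p:stab} and Lemma~\ref{l:scheme} show that $h$ converges to $\fh_\Lambda$ in the sense of finite-dimensional distributions at positive times. By \eqref{e:space}, $\fh_\Lambda$ is continuous in probability in $x$. It therefore suffices to prove that $h(t,\cdot)$ is tight in $\D$ for $t>0$. Any limit point is then a c\`adl\`ag version of $\fh_\Lambda(t,\cdot)$.

Fix $K$ and $\rho\le t$, and call an edge $b$ \emph{old} if $A(t,b)>\rho$. Let $\kappa\ge\delta$. Apply Lemma~\ref{l:age}(b) to $b^-$, $b^+$ and the first site beyond $b^++\kappa$, and sum over $b$. This shows that $[-K,K]$ contains two old edges within distance $\kappa$ with probability $\lesssim\kappa/\rho$. There is an old edge within distance $\kappa$ of $\pm K$ with probability $\lesssim\kappa/\sqrt\rho$.

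All the paths started between two consecutive old edges coalesce by time $t-\rho$. The oscillation of $h(t,\cdot)$ between them is therefore at most
\[
2\sup_{|x|\le K}|B_{(t,x)}(t-\rho)|+\sum_{|b|\le K}|\nabla_\rho V(t,b)| .
\]
The second term has mean $\lesssim(\rho/t)^{1/8}$ by Proposition~\ref{p:apriori}.

For the first term, cut the paths at the times $t-\rho_n$, where $\rho_n=2^{-n}\rho$. By Lemma~\ref{l:age}(a), the mean number of distinct pieces between $t-\rho_n$ and $t-\rho_{n+1}$ is $\lesssim\rho_n^{-1/2}$. Given the arrows, each piece carries an increment of variance at most $\rho_n$. The largest of these increments thus has second moment $\lesssim\rho_n^{1/2}$. Summing over $n$, the first term has mean $\lesssim\rho^{1/4}$.

Taking first $\rho$ and then $\kappa$ small, we obtain the required control of the Skorokhod modulus. Together with tightness on a finite grid, it also gives tightness of the supremum over $[-K,K]$. This proves tightness in $\D$.
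\end{proof}

\subsection{Markov property and scaling}

\begin{proof}[Proof of Theorem~\ref{t:prop}]
(i) Let $\mathcal P_t^\delta$ be the semigroup of $h^\delta$, and set $\mathcal P_t\Psi(\fh_0)=\E\Psi(\fh_\Lambda(t,\cdot))$ for $\Psi$ bounded and continuous on $\D$. Theorem~\ref{t:conv} says that $\mathcal P^\delta_t\Psi(h_0^\delta)\to\mathcal P_t\Psi(\fh_0)$ whenever $h_0^\delta\to\fh_0$. Every element of $\D$ is a limit of lattice functions, so a diagonal argument shows that $\mathcal P_t\Psi$ is continuous. By Skorokhod's representation theorem, the same convergence lets us pass to the limit in the Markov property of $h^\delta$.

(ii) Consider the same microscopic model with the parameter $\delta'=\delta/\lambda$. It satisfies Assumption~\ref{a:main} with limit $\Lambda^\lambda$, and its counterterm is $\lambda c_\delta(\lambda^2)$. Hence
\[
h^{\delta'}(t,x)=\lambda^{-1}h^\delta(\lambda^2t,\lambda x)+\lambda\big(c_\delta(1)-c_\delta(\lambda^2)\big)t,
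\]
and the first claim follows from Lemma~\ref{l:counter}.

As $\lambda\to0$ we have $|\lambda c_\Lambda(\lambda^2)|\lesssim\lambda|\log\lambda|$. The mass of $\Lambda^\lambda$ tends to $0$, while the Lipschitz constants are unchanged. Approximate the $\Lambda^\lambda$-Castle by its one-sided discrete model, with $\delta(\lambda)\to0$ fast enough. Then apply Theorem~\ref{t:conv} with $\theta=0$.

(iii) Here $c_\Lambda(a)=\frac\theta\pi\log\frac1a$. Since the microscopic rule does not depend on $\delta$, the quantity $(c_\delta(\alpha)-c_\delta(\alpha/2))/\theta_\delta$ is a function of $\alpha/\delta^2$ only. By Lemma~\ref{l:counter}, it tends to $\frac1\pi\log2$ as $\alpha/\delta^2\to\infty$. Summing over the dyadic $\alpha\in[\delta^2,1]$ gives the asymptotics of $C_\delta$.

Write $\fh_{[\theta]}$ for the ballistic Castle of parameter $\theta$ started from $0$. By (ii),
\[
\fh_{[\theta]}(t,0)\overset{\mathrm{law}}=\sqrt t\,\fh_{[\theta\sqrt t]}(1,0)+\tfrac\theta\pi t\log t .
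\]
In the discrete model $h(1,0)=\hf(1,0)+\Xi^1_{(1,0)}((0,1])+\sum_mG_m$. The first two terms are centred and bounded in $L^2$. The third has $L^1$ norm $\lesssim\theta_\delta$, by \eqref{e:mecke} and \eqref{e:crude}. Hence $|\E\,\fh_{[\theta']}(1,0)|\lesssim\theta'$ for bounded $\theta'$, and the claim follows.
\end{proof}

\section{Large-scale behaviour}\label{s:large}

By Theorem~\ref{t:conv}, we may use whichever discrete model is most convenient and send $\delta\to0$ first. In both subsections we take the one-sided rule and start from $0$. Implicit constants no longer depend on the time horizon, unless this is indicated.

\subsection{The Edwards--Wilkinson limit}\label{s:EW}

Let $\Lambda$ be smoothing. For each edge $b$, the two updates
\[
h(b^-)\mapsto h(b^-)+\phi(\nabla h(b)),\qquad h(b^+)\mapsto h(b^+)-\phi(\nabla h(b))
\]
occur independently, each at rate $\delta^{-1}\Lambda_+(\dd\phi)$. Reflection invariance and the symmetry of $\bar J_m$ give $C_\delta=0$. Every update by a mark is a convex combination of two neighbouring values, so all moments of $h$ are finite.

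Let $h^{(s)}$ be the solution driven by the same noise and started from $0$ at time $s$. For a spatially stationary field $f$, set $\fe_f(t)=\delta^{-1}\E(\nabla f(t,b))^2$, and write $\fe=\fe_h$. In this subsection $o(1)$ refers to $\delta\to0$ with all other parameters fixed.

Consider $D=h-h^{(s)}$. The arrows preserve $\E D^2$ by stationarity, and the dots do not affect $D$. The two updates on an edge move $D(b^\mp)$ by $\pm q\nabla D(b)$, where $q=q_\phi(\nabla h,\nabla h^{(s)})$. The resulting changes of $D^2$ add up to $-2q(1-q)(\nabla D)^2$. The same computation applies to $h$, where the dots contribute $1$. Hence
\begin{equation}\label{e:energy}
\frac{\dd}{\dd t}\E D^2\le-\underline q\,\fe_D,\qquad\underline q\,\fe\le1-\frac\dd{\dd t}\E h^2\le\overline q\,\fe .
\end{equation}
In particular $\E h(t)^2\le t$ and $\int_0^T\fe\le T/\underline q$.

Set $\bar\phi=\int\phi\,\dd\Lambda_+$ and let $\Delta_\delta$ be the discrete Laplacian. Then
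\begin{equation}\label{e:semi}
\dd h(y)=\tfrac12\Delta_\delta h(y)\,\dd t+\delta^{-1}\big(\bar\phi(\nabla h(y+\tfrac\delta2))-\bar\phi(\nabla h(y-\tfrac\delta2))\big)\,\dd t+\dd M(y),
\end{equation}
where the $M(y)$ are orthogonal martingales with
\begin{equation}\label{e:bracket}
\frac{\dd\langle M(y)\rangle}{\dd t}=\frac{1+O(\delta)}{2\delta^2}\sum_\pm\big(\nabla h(y\pm\tfrac\delta2)\big)^2+1 .
\end{equation}
Let $P_t$ be the semigroup of $\frac12\Delta_\delta$, with kernel $p_t$. We have $\sum_b|\nabla p_t(b)|=2p_t(0)\lesssim\delta(t+\delta^2)^{-1/2}$ and $\|\bar\phi(\nabla h)\|_{L^2}\lesssim\sqrt{\delta\fe}$. By Cauchy--Schwarz, the contribution of the second term of \eqref{e:semi} to the mild formulation has $L^2$ norm
\[
\lesssim\sqrt\delta\int_s^t\frac{\sqrt{\fe(r)}}{\sqrt{t-r+\delta^2}}\,\dd r=o(1).
\]
Therefore, in $L^2$ and locally uniformly in time,
\begin{equation}\label{e:duhamel}
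h(t)=P_{t-s}h(s)+\int_s^tP_{t-r}\,\dd M(r)+o(1).
\end{equation}

\begin{lemma}\label{l:EW}
For $T,S\ge1$ the following hold.
\begin{enumerate}
\item[(a)] $\int_0^T\E h(t)^2\,\dd t\lesssim T^{3/2}+o(1)$.
\item[(b)] $\int_0^T\int_s^{s+S}\fe_{h-h^{(s)}}(t)\,\dd t\,\dd s\lesssim T\sqrt S+o(1)$.
\item[(c)] Both $\sup_{t\le S}\E h(t)^4$ and $\E\big(\int_0^S\sum_{b\in[0,1]}(\nabla h(t,b))^2\,\dd t\big)^2$ are bounded by a constant depending on $S$ but not on $\delta$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\mu(r)$ be the mean of \eqref{e:bracket}. Then $\int_0^T\mu\lesssim T/\delta$. By \eqref{e:duhamel},
\[
\E(P_rh(t))^2=\int_0^tp_{2(t-s)+2r}(0)\mu(s)\,\dd s+o(1).
\]
Taking $r=0$ gives (a).

Let $\Gamma(s)=\E h(s)^2-\E(P_Sh(s))^2$. Since $\int_0^\infty(p_{2r}(0)-p_{2r+2S}(0))\,\dd r=\int_0^Sp_{2r}(0)\,\dd r\lesssim\delta\sqrt S$, we get $\int_0^T\Gamma\lesssim T\sqrt S+o(1)$. Apply \eqref{e:duhamel} to both $h$ and $h^{(s)}$. It shows that $\E[D(s+S)\mid\cF_s]=P_Sh(s)+o(1)$ in $L^2$. By \eqref{e:energy} and Jensen's inequality,
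\[
\underline q\int_s^{s+S}\fe_D\le\E h(s)^2-\E D(s+S)^2\le\Gamma(s)+o(1).
\]
This proves (b).

By convexity, the changes of $h^4$ caused by the two updates on an edge have a non-positive sum. Hence $\frac\dd{\dd t}\E h^4\le6\E h^2+4\delta\E|h|+\delta^2$, which gives the first bound in (c).

For the second, let $N=\delta\sum_y\varphi(y)M(y)$, with $\varphi\in C_c^\infty$ equal to $1$ on $[-1,2]$. The arrows alone make $\langle N\rangle_S$ at least as large as the integral in (c). Sum \eqref{e:semi} by parts against $\varphi$, and use $|\bar\phi(\nabla h(b))|\lesssim|h(b^+)|+|h(b^-)|$. This shows that $N_S$ is bounded in $L^4$. Burkholder's inequality $\E\langle N\rangle_S^2\lesssim\E N_S^4$ concludes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:large}(i)]
Choose a sequence $\delta\to0$ along which $S^{-1}\int_0^S\fe$ has a limit $\sigma_S^2$ for every integer $S$. Fix $t_j\le T$ and $\varphi_j\in C_c^\infty(\R)$, and set $\psi(t,\cdot)=\sum_{j:t_j>t}e^{(t_j-t)\partial_x^2/2}\varphi_j$. By \eqref{e:duhamel}, the variable
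\[
\sum_j\lambda^{-1/2}\int h(\lambda^2t_j,\lambda x)\varphi_j(x)\,\dd x
\]
differs by $o(1)$ in $L^2$ from the terminal value of the martingale
\[
\lambda^{-3/2}\delta\sum_y\int\psi(r/\lambda^2,y/\lambda)\,\dd M(r,y).
\]
By Lemma~\ref{l:EW}(c), the sum of the fourth powers of the jumps of this martingale has mean $o(1)$. By \eqref{e:bracket}, its bracket is, up to $o(1)$ in $L^1$,
\[
Q=\lambda^{-3}\int_0^{\lambda^2T}\sum_b\psi(r/\lambda^2,b/\lambda)^2\big(\nabla h(r,b)\big)^2\,\dd r .
\]
We claim that for every integer $S$,
\begin{equation}\label{e:lln}
\limsup_{\lambda\to\infty}\ \limsup_{\delta\to0}\ \E\big|Q-\sigma_S^2\|\psi\|_{L^2}^2\big|\le C(\psi)S^{-1/4}.
\end{equation}

Let $s_k=s_0+kS$. By Lemma~\ref{l:EW}(b), we can choose $s_0\in[0,S)$ so that
\[
\sum_{k:\,s_k\le\lambda^2T}\int_{s_k}^{s_{k+1}}\fe_{h-h^{(s_k)}}\lesssim\lambda^2TS^{-1/2}+o(1).
\]
In $Q$, discard the interval $[0,s_0]$ and replace $h$ by $h^{(s_k)}$ on $[s_k,s_{k+1})$. By Cauchy--Schwarz and the bound on $\int\fe$, this changes $Q$ in $L^1$ by at most $C(\psi)S^{-1/4}$ for $\lambda$ large and $\delta$ small.

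The result is a sum of $O(\lambda^2)$ independent terms. By Lemma~\ref{l:EW}(c), each has $L^2$ norm $O(\lambda^{-2})$, with constants depending on $S$ and $\psi$. So its variance tends to $0$. Its mean is a Riemann sum which converges to $\sigma_S^2\|\psi\|_{L^2}^2$. This proves \eqref{e:lln}.

By \eqref{e:lln}, the sequence $\sigma_S^2$ is Cauchy. Call its limit $\sigma^2$. Now let $\delta=\delta(\lambda)$ tend to $0$ fast enough. The martingale central limit theorem and Theorem~\ref{t:conv} show that the corresponding statistic of $\fh_\Lambda$ converges to a centred Gaussian of variance $\sigma^2\|\psi\|_{L^2}^2$. This is the law of the same statistic of $\sigma h_{\mathrm{EW}}$.

Finally, \eqref{e:energy} gives $\sigma^2\le1/\underline q$. It also gives $\overline q\int_0^S\fe\ge S'-\E h(S')^2$ for all $S'\le S$. By Lemma~\ref{l:EW}(a), for any $\kappa\in(0,1)$ we can choose $S'\in[(1-\kappa)S,S]$ with $\E h(S')^2\lesssim\sqrt S/\kappa$. Hence $\sigma^2\ge1/\overline q$.
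\end{proof}

\subsection{The KPZ equation}

\begin{proof}[Proof of Theorem~\ref{t:large}(ii)]
Let $\gamma=1/\beta$ and apply Theorem~\ref{t:prop}(ii) with $\lambda=\gamma^2$. Up to a linear function of $t$, the field in the statement is $\gamma$ times the soft maximum Castle with parameters $\gamma$ and $\theta=2\gamma^2$. Let $h$ be the corresponding one-sided model, in which marks of each side occur at rate $\theta/\delta$.

A mark replaces $e^{\gamma h}$ at its site by the average of the values at that site and at one neighbour. Let $X$ be the backward walk from $z$ which follows the arrows and, at each mark, moves to that neighbour with probability $1/2$. Let $B_X$ be the compensated and rescaled number of dots on $X$ after time $0$. Write $\mathbf E$ for the average over the choices of $X$, and set $\mathfrak c=\delta^{-2}(e^{\gamma\delta}-1-\gamma\delta)$. Define
\[
Z^\delta(z)=\mathbf E\,e^{\gamma B_X-\mathfrak ct}=e^{\gamma h(z)+(\gamma C_\delta-\mathfrak c)t},\qquad Y^\delta(z)=\mathbf E\,\gamma B_X .
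\]
Only the even part of $\phi_\gamma$ contributes to $C_\delta$, and it is bounded by $\gamma J^2$. So, for fixed $\gamma$, the constant $C_\delta$ is bounded and converges along a subsequence. By Theorem~\ref{t:conv} and a diagonal argument, it suffices to prove that $Z^\delta\Rightarrow Z$ whenever $\gamma\to\infty$ and $\delta\le e^{-\gamma}$. We may then take logarithms, since $Z>0$ almost surely \cite{Mu}.

\medskip\noindent\textbf{Step 1.} Let $X_1,\dots,X_n$ be such walks, independent given the arrows and marks. Let $L_{ij}$ be the time that $X_i$ and $X_j$ spend together. In backward time the $X_i$ are martingales with diffusivity $1+\theta\delta$, and $\langle X_i,X_j\rangle\lesssim L_{ij}$.

The difference $G=X_i-X_j$ is a symmetric nearest neighbour walk which leaves $0$ at rate $\theta/\delta$. Hence $|G|-\theta L_{ij}$ is a martingale. From any starting point, the mean increase of $\theta L_{ij}$ in time $s$ is therefore $\lesssim\sqrt s$. By Khasminskii's lemma, all exponential moments of $\theta L_{ij}$ are uniformly bounded. In particular $L_{ij}\to0$, and the $X_i$ converge to independent Brownian motions $W_i$.

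Let $k_\kappa$ be a smooth even approximate identity supported in $[-\kappa,\kappa]$. The function $|\cdot|-|\cdot|*k_\kappa$ is $2$-Lipschitz, bounded by $\kappa$, and zero outside $[-\kappa,\kappa]$. Dynkin's formula for this function of $G$ gives
\[
\limsup_{\gamma\to\infty}\ \E\Big|\theta L_{ij}-2\int k_\kappa(G)\,\dd s\Big|\lesssim\sqrt\kappa .
\]
It follows that the $\gamma^2L_{ij}$ converge jointly to the local times $\mathcal L_{ij}=\lim_{\kappa\to0}\int k_\kappa(W_i-W_j)\,\dd s$.

\medskip\noindent\textbf{Step 2.} Let $Y$ solve $\partial_tY=\frac12\partial_x^2Y+\xi$ from $0$, with the same noise as $Z$. A mixed moment of the values of $Z^\delta$ and $Y^\delta$ is an expectation over several walks, one for each factor. Given the walks, the variables $\gamma B_{X_i}$ have covariances $\gamma^2L_{ij}$, and their cumulants of order $k\ge3$ are $O(\gamma^k\delta^{k-2})$. Up to a vanishing error, the moment is thus the mean of the corresponding Gaussian expression. This is a function of $(\gamma^2L_{ij})_{i<j}$ of at most exponential growth. By Step~1, the moment converges to the mean of the same function of $(\mathcal L_{ij})_{i<j}$. By the Feynman--Kac formula \cite{BC}, this is the corresponding mixed moment of $Z$ and $Y$.

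\medskip\noindent\textbf{Step 3.} Since $Y$ is Gaussian, Step~2 implies $Y^\delta\Rightarrow Y$. The variable $Z(z)$ is square integrable and measurable with respect to $Y$. So, for any $\kappa>0$, there is a polynomial $\mathcal Q$ in finitely many values of $Y$ with $\E|Z(z)-\mathcal Q(Y)|^2<\kappa$. This expectation is a combination of mixed moments. Hence $\E|Z^\delta(z)-\mathcal Q(Y^\delta)|^2<\kappa$ for $\gamma$ large. The same holds simultaneously for finitely many $z$, which proves that $Z^\delta\Rightarrow Z$.
\end{proof}

\appendix
\section{Intersection local times}

\begin{proof}[Proof of Lemma~\ref{l:loc}]
By symmetry, take $e>0$. Write $X=\pi_z$ and $Y=\hat\pi_w$ for the discrete paths, and set
\[
\mathcal R_\kappa(s)=\int_r^s\Big(\delta^{-1}\1\{Y-X=\delta e\}-f_\kappa(Y-X)\Big)\,\dd s' .
\]
For fixed $\kappa$, the second part is a continuous functional of the paths. It therefore suffices to show that $\sup_s|\mathcal R_\kappa(s)|\to0$ in probability when first $\delta\to0$ and then $\kappa\to0$. This gives both the Cauchy property in the continuum and the joint convergence.

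Given $X$, the arrows off its trajectory are still Poisson. So, if $Y$ starts to the right of $X$, the gap $Y-X$ is driven by the increments of $X$ and those of an independent walk, with the steps from $\delta/2$ to $-\delta/2$ suppressed. (This is the discrete form of the reflection in \cite{STW}.) If $Y$ starts to the left of $X$, then $\mathcal R_\kappa=0$.

Suppose first that these dynamics are started from a deterministic gap. We then obtain a Markov chain $G$ on $\{\frac\delta2,\frac{3\delta}2,\dots\}$, whose generator is $\Delta_\delta$ with reflecting boundary condition. Choose $c=1+o(1)$ so that the function $\delta^{-1}\1_{\{\delta e\}}-cf_\kappa$ sums to zero. It then equals $\Delta_\delta F$ for a $1$-Lipschitz function $F$ that vanishes beyond $\kappa+\delta$. The martingale in Dynkin's formula for $F(G)$ has variance $\lesssim\int\P(G\le\kappa+2\delta)\,\dd s\lesssim\kappa+\delta$. Hence $\E\sup_s|\mathcal R_\kappa|\lesssim\sqrt\kappa+o(1)$, uniformly in the initial gap.

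The true initial gap depends on $X(r)=x-(X(t)-X(r))$, and hence on the increments. Fix $t'\in(r,t)$. Given the driving increments on $[r,t']$, the probability that $X(r)$ takes any given value is $\lesssim\delta/\sqrt{t-t'}$. Summing over these values, we get
\[
\E\Big[\sup_{s\le t'}|\mathcal R_\kappa(s)|;\ |X(r)|\le K\Big]\lesssim\frac{K(\sqrt\kappa+o(1))}{\sqrt{t-t'}} .
\]
For each $s$, the positions $X(s)$ and $Y(s)$ are independent, and $Y(s)$ takes any given value with probability $\lesssim\delta/\sqrt{s-r}$. So the interval $[t',t]$ contributes $\lesssim(t-t')/\sqrt{t'-r}$ in mean. We conclude by sending $\delta\to0$, then $\kappa\to0$, and finally $t'\to t$ and $K\to\infty$.
\end{proof}

\end{document}
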